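\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\A}[1]{\textbf{(#1)}}

\begin{document}

\title{Well-posedness of some infinite systems of interacting SDEs with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the martingale problem for a countable system of interacting stochastic differential equations is well posed when the coefficients are only H\"older, or Dini, continuous. The influences of the other sites on a given site are only required to be summable, as in Liggett's theorem for spin systems. The result covers non-degenerate correlated Brownian noise with any H\"older exponent, $\alpha$-stable noise with any exponent $\beta>(1-\alpha)_+$, and multi-allele Wright--Fisher spins with state-dependent resampling. For finite range interactions on $\Z^d$ we also treat unbounded coefficients, including multi-type branching diffusions of infinite total mass. The proofs rest on a Schauder type estimate whose constants do not depend on the number of sites.
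\end{abstract}

\maketitle

\section{Introduction}

This paper deals with systems of stochastic differential equations (SDEs) of the form
\begin{equation}\label{SDE}
X_i(t)=X_i(0)+\int_0^t b_i(X(s))\,ds+\int_0^t\sigma_i(X(s^-))\,dZ_i(s),\qquad i\in S,
\end{equation}
where $S$ is a countable set of sites and the $Z_i$ are independent Brownian motions or symmetric $\alpha$-stable processes. The coefficients at a site may depend on the whole configuration $X=(X_j)_{j\in S}$ of spins. We also consider correlated noises, and the square root degeneracies that occur in population models.

Such systems describe continuous spin dynamics in statistical mechanics, see Doss and Royer \cite{DR} and Holley and Stroock \cite{HS}, and geographically structured populations, see Shiga \cite{Sh}. The main examples are spatially homogeneous, so that all sites fluctuate equally strongly.

The theory is classical for Lipschitz coefficients, where Picard iteration works in a weighted sequence space. The Yamada--Watanabe argument reaches the H\"older exponent $1/2$ when the spins are scalar and $\sigma_i$ depends on $X_i$ alone, see Shiga and Shimizu \cite{SS}. Duality handles special algebraic forms, such as constant resampling rates. For discrete spins, Liggett \cite{Li} proved well-posedness as soon as the total influence of the other sites on each site is bounded, and Gray and Griffeath \cite{GG} showed that continuity of the rates is not enough.

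For finite $S$, non-degenerate noise makes Lipschitz regularity unnecessary, as is known from Stroock and Varadhan \cite{SV}. Square root diffusions were treated by Athreya, Barlow, Bass and Perkins \cite{ABBP} and by Bass and Perkins \cite{BP03}. The perturbation method of these works has been carried to infinite dimension by Cannarsa and Da Prato \cite{CDP}, Zambotti \cite{Za}, Athreya, Bass, Gordina and Perkins \cite{ABGP} and Bass and Perkins \cite{BP12}. The closest earlier results are those of Bass and Perkins \cite{BP04} on countable systems of branching diffusions in a weighted $\ell^1$ space. In all these papers the whole generator is frozen at once, and the errors made in all coordinates have to be controlled together. For a homogeneous system, the usual bound on this error is proportional to the number of sites. More recent progress concerns other settings: delay equations \cite{KS}, the stochastic heat equation \cite{Han,LXY}, and finite catalytic systems \cite{XX}.

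To our knowledge, uniqueness in law has thus remained open even for
\begin{equation}\label{TOY}
dX_i=\sigma(X_{i-1},X_i,X_{i+1})\,dW_i,\qquad i\in\Z,
\end{equation}
where $\sigma$ is H\"older continuous and lies between two positive constants. The same gap exists for spatial multi-type populations with state-dependent resampling or branching. The lack of a uniqueness theory for multi-type systems is a recurrent difficulty in the renormalization programme of \cite{HoS,DGHSS}.

We prove well-posedness under Liggett's condition, with oscillations replaced by H\"older or Dini seminorms. No smallness of the interaction is required, and the coefficients need not simplify at infinity.

The strategy comes from the work of Frikha, Konakov and Menozzi \cite{FKM} on McKean--Vlasov equations, which builds on \cite{CMP}. They compare laws on H\"older test functions. The difference of two semigroups is then an integral of derivatives of the solution of a Kolmogorov equation with H\"older data. These derivatives blow up at an integrable rate in time, which is proved by a forward expansion around a proxy and a circular argument. In \cite{FKM} the coefficients depend on a law. Here they depend on the other spins, and we run the argument site by site.

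The new point is the choice of the proxy. To estimate a derivative at site $j$, we make independent only a part of the noise at $j$, or only the spin $j$, and we leave the rest of the system interacting. No regularity of the rest is needed, because the derivative falls on the independent part. The remainder then involves only the coefficients that depend on the spin $j$. This yields a system of Volterra inequalities whose matrix is Liggett's influence matrix. Splitting off a constant part of the noise is a known device in coupling arguments, see Priola and Wang \cite{PW}. Dimension-free Schauder estimates for coefficients that do not depend on the space variable appear in \cite{ABP,KP}.

Section \ref{SEC_OV} states the results and derives the main theorem from the key estimate, which is proved in Section \ref{SEC_SENS}. Appendix \ref{APP_A} contains the controls on the proxies. Appendix \ref{APP_B} deals with unbounded coefficients.

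\section{Overview: setting, assumptions and main results}\label{SEC_OV}

\noindent\textbf{The family of generators.} Spins take values in a set $E$, and $E^S$ carries the product topology. Let $\cD$ be the space of functions of finitely many spins that are smooth and bounded with all their derivatives. Our generators have the form
\begin{equation}\label{GEN}
LF(x)=\sum_{p\in\cP}\theta_p(x)\,D_pF(x),\qquad F\in\cD,
\end{equation}
where each elementary operator $D_p$ acts on the spins in a set $J(p)\subset S$ of one or two sites. There are three models.

\smallskip
\noindent\A{Br} Here $E=\R$ and
\[
L=\sum_{(i,k)\in\Pi}a_{ik}(x)\,\partial_i\partial_k+\sum_{i\in S}b_i(x)\,\partial_i,\qquad a_{ik}=a_{ki}.
\]
The set $\Pi\subset S\times S$ is symmetric, contains the diagonal, and satisfies $\sup_i\#\{k:(i,k)\in\Pi\}<\infty$. Vector spins are included by enlarging $S$.

\smallskip
\noindent\A{St} Here $E=\R$, $\alpha\in(0,2)$ and
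\[
L=\sum_{i\in S}\big(a_i(x)\Delta_i^{\alpha/2}+b_i(x)\partial_i\big),\qquad \Delta_i^{\alpha/2}:=-(-\partial_i^2)^{\alpha/2}.
\]
This corresponds to \eqref{SDE} with $a_i=|\sigma_i|^\alpha$.

\smallskip
\noindent\A{WF} Here $E=\{z\in[0,1]^n:\sum_hz^h=1\}$ with $n\ge2$. On $E$ we set
\[
G_0=\frac12\sum_{h,h'=1}^nz^h(\delta_{hh'}-z^{h'})\partial_h\partial_{h'},\qquad G_h=(e_h-z)\cdot\nabla,\quad 1\le h\le n,
\]
where $(e_h)$ is the canonical basis. With $G_{i,h}$ denoting $G_h$ acting on the spin $i$,
\[
L=\sum_{i\in S}\Big(\gamma_i(x)G_{i,0}+\sum_{h=1}^nm_{i,h}(x)G_{i,h}\Big).
\]

We put $\alpha=2$ in \A{Br} and \A{WF}. In all three models $N_*:=\sup_j\#\{p:j\in J(p)\}$ is finite, so that \eqref{GEN} is a finite sum.

A \emph{solution of the martingale problem} is a c\`adl\`ag $E^S$-valued process $X$, adapted to some filtration $(\cF_t)$, such that $F(X(t))-\int_0^tLF(X(s))\,ds$ is a martingale for every $F\in\cD$. The problem is \emph{well posed} if, for each initial law, a solution exists and all solutions have the same law.

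\medskip
\noindent\textbf{The metric on laws.} Fix a concave non-decreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and $\omega\not\equiv0$. Concavity gives
\begin{equation}\label{CONC}
\omega(r)\le\omega(\sqrt s)\,\big(1+r/\sqrt s\big),\qquad r\ge0,\ s>0.
\end{equation}
For $F\in\cD$ and $j\in S$, let $[F]_j$ be the supremum of $|F(x)-F(y)|/\omega(|x_j-y_j|)$ over configurations that differ only at $j$. It is finite because $\omega(r)\ge\omega(1)(r\wedge1)$. For laws $\nu,\nu'$ on $E^S$ we set
\[
\mathbf d_\omega(\nu,\nu')=\sup\Big\{\int F\,d(\nu-\nu'):\ F\in\cD,\ \sum_j[F]_j\le1\Big\}.
\]

\subsubsection*{Non-degeneracy assumption}
\begin{trivlist}
\item\A{UE} There is $\Theta\ge1$ such that $|\theta_p|\le\Theta$ for all $p$, and
\begin{itemize}
\item in \A{Br}, $\sum_{(i,k)\in\Pi} a_{ik}(x)\xi_i\xi_k\ge\Theta^{-1}\sum_i\xi_i^2$ for all $x$ and all finitely supported $\xi$;
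\item in \A{St}, $a_i\ge\Theta^{-1}$;
\item in \A{WF}, $\gamma_i\ge\Theta^{-1}$ and $m_{i,h}\ge0$.
\end{itemize}
\end{trivlist}

\subsubsection*{Regularity assumptions}
\begin{trivlist}
\item\A{H} There are constants $c_{pj}\ge0$ and $M<\infty$ such that, for all $p\in\cP$ and $x,y\in E^S$,
\[
|\theta_p(x)-\theta_p(y)|\le\sum_{j\in S}c_{pj}\,\omega(|x_j-y_j|),\qquad \sum_{j\in S}c_{pj}\le M.
\]
\item\A{L} The modulus satisfies $\int_0^1\omega(r)\,r^{-1-(1-\alpha)_+}\,dr<\infty$.
\end{trivlist}
For $\alpha\ge1$, \A{L} is Dini's condition. For $\omega(r)=r^\beta\wedge1$ with $\beta\in(0,1]$, it reads $\alpha+\beta>1$. We write \A{A} for the conjunction of \A{UE}, \A{H} and \A{L}. In particular, \eqref{TOY} satisfies \A{A}.

\begin{theorem}[Well-posedness of the infinite system]\label{THM}
Assume \A{A} in one of the models \A{Br}, \A{St}, \A{WF}. Then the martingale problem is well posed. Its solutions are Markov, and their semigroup maps $\cD$ into bounded continuous functions.

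Moreover, for each $T>0$ there is $C_T$, depending only on $T,\alpha,\omega,\Theta,M,N_*$, with the following property. Let $X$ be a solution. Let $X'$ have the same initial law and solve the martingale problem with other bounded measurable coefficients $\theta'_p$. Then
\begin{equation}\label{STAB}
\mathbf d_\omega\big(\mathrm{Law}(X(t)),\mathrm{Law}(X'(t))\big)\le C_T\sup_p\|\theta_p-\theta_p'\|_\infty,\qquad t\le T.
\end{equation}
\end{theorem}

\begin{corollary}[Stepping stone model with state-dependent resampling]\label{COR}
Let $E$ be the simplex of \A{WF}, and let $q_{ij}\ge0$ satisfy $\sup_i\sum_jq_{ij}<\infty$. Let $\gamma>0$ and $s_1,\dots,s_n$ be H\"older continuous functions on $E$. Then the martingale problem is well posed for
\[
L=\sum_{i\in S}\Big(\gamma(x_i)G_{i,0}+\sum_jq_{ij}(x_j-x_i)\cdot\nabla_i+\sum_hs_h(x_i)\,x_i^h\,G_{i,h}\Big).
\]
\end{corollary}

Our second theorem allows unbounded coefficients. Let $S=\Z^d\times\{1,\dots,n\}$. Norms and distances of sites refer to the supremum norm of their $\Z^d$ components. We consider either \A{Br} or the following branching model.

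\smallskip
\noindent\A{Fe} Here $E=[0,\infty)$ and
\[
L=\sum_{i\in S}\Big(\gamma_i(x)\,\tfrac12x_i\partial_i^2+m_i(x)\,\partial_i-\eta_i(x)\,x_i\partial_i\Big).
\]
The coefficients $\theta_p$ are $\gamma_i,m_i,\eta_i$. The lower bounds in \A{UE} are $\gamma_i\ge\Theta^{-1}$ and $m_i,\eta_i\ge0$.

\begin{trivlist}
\item\A{P} There are $R,C_0,k_0\ge1$ and $\beta\in(0,1]$ with the following properties. Each $J(p)$ has diameter at most $R$, and $\theta_p$ depends only on the spins within distance $R$ of $J(p)$. For every $H\ge1$, \A{UE} and \A{H} hold on $\{x:\sup_j|x_j|\le H\}$ with $\omega(r)=r^\beta\wedge1$ and $\Theta+M\le C_0H^{k_0}$.
\end{trivlist}
Call a solution \emph{tempered} if it is continuous and $\sup_i\E\sup_{t\le T}|X_i(t)|^r<\infty$ for all $r,T>0$. Write $\langle x\rangle_i=1+\max_{|j-i|\le R}|x_j|$.

\begin{theorem}[Unbounded coefficients]\label{THM2}
Assume \A{P} in the model \A{Br} or \A{Fe}. Then two tempered solutions with the same initial law have the same law.

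Suppose also that the total coefficients $B_i$ of $\partial_i$ and $V_i$ of $\partial_i^2$ in $L$ satisfy $x_iB_i(x)\le C\langle x\rangle_i^2$ and $V_i(x)\le C\langle x\rangle_i^2$. Then a tempered solution exists for every initial law such that $\sup_i\E|X_i(0)|^r<\infty$ for all $r$.
\end{theorem}

This applies, for instance, to the multi-type branching system
\[
dX^h_\xi=\sum_{\xi'\sim\xi}(X^h_{\xi'}-X^h_\xi)\,dt+\sqrt{\gamma^h(X_\xi)X^h_\xi}\,dW^h_\xi,\qquad \xi\in\Z^d,\ 1\le h\le n,
\]
started from any bounded configuration. Here $\xi'\sim\xi$ denotes nearest neighbours, and the $\gamma^h$ are H\"older continuous and lie between two positive constants.

\begin{proof}[Proof of Theorem \ref{THM}]
We compare an arbitrary solution with smooth finite systems.

\emph{Step 1: regular systems.} For a finite $\Lambda\subset S$, put $\cP_\Lambda=\{p:J(p)\subset\Lambda\}$. A \emph{regular system} on $\Lambda$ is an operator $\bar L=\sum_{p\in\cP_\Lambda}\bar\theta_pD_p$ on $E^\Lambda$ whose coefficients belong to $C_b^\infty$ and satisfy \A{UE} and \A{H}. In \A{WF} we also require $\bar m_{i,h}>0$. If $F\in\cD$ depends only on the spins in $\Lambda$, the problem
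\begin{equation}\label{KOL}
\partial_tu=\bar Lu,\qquad u(0,\cdot)=F,
\end{equation}
has a solution in $C^1([0,T];C_b^k(E^\Lambda))$ for every $k$, with $|u|\le\|F\|_\infty$. This classical fact is recalled in Appendix \ref{APP_REG}.

We construct regular systems from $L$ as follows. Fix the spins outside $\Lambda$ at a reference value, which gives coefficients $\theta_p^\Lambda$ on $E^\Lambda$. Let $\varepsilon\in(0,1)$ and let $(\xi_j)_{j\in\Lambda}$ be independent random variables with a smooth density.
\begin{itemize}
\item If $E=\R$, take this density supported in $[-1,1]$ and set $\theta_p^{\Lambda,\varepsilon}(x)=\E\,\theta_p^\Lambda(x+\varepsilon\xi)$.
\item In \A{WF}, take it compactly supported in the interior of $E$ and set $\theta_p^{\Lambda,\varepsilon}(x)=\E\,\theta_p^\Lambda((1-\varepsilon)x+\varepsilon\xi)$. Then add $\varepsilon$ to each $m_{i,h}$.
\end{itemize}
The resulting system $L^{\Lambda,\varepsilon}$ is regular, with the same $c_{pj}$ and with $\Theta+1$ in place of $\Theta$. For $p\in\cP_\Lambda$,
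\begin{equation}\label{ERR}
\|\theta_p-\theta_p^{\Lambda,\varepsilon}\|_\infty\le\sum_{j\notin\Lambda}c_{pj}+M\omega(2\varepsilon)+\varepsilon.
\end{equation}

\emph{Step 2: the key estimate.} For $p,q\in\cP$, define
\begin{equation}\label{DEF_A}
f_p=\sum_{j\in J(p)}[F]_j,\qquad A_{pq}=\sum_{j\in J(p)}c_{qj}+M\,\mathbf 1_{\{J(p)=J(q)\}}.
\end{equation}
By \A{H} and the definition of $N_*$,
\begin{equation}\label{COL}
\sum_pA_{pq}\le2N_*M\quad\text{for all }q,\qquad \sum_pf_p\le N_*\sum_j[F]_j.
\end{equation}
The following result is proved in Section \ref{SEC_SENS}.

\begin{prop}[Sensitivity of the semigroup with respect to one spin]\label{PROP}
Assume \A{L} and fix $T>0$. There is a non-negative $K\in L^1(0,T)$, depending only on $T,\alpha,\omega,\Theta$ and $N_*$, with the following property. For every regular system on any finite set $\Lambda$, the solution $u$ of \eqref{KOL} and the quantities $w_p(t):=\|D_pu(t,\cdot)\|_\infty$ satisfy
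\begin{equation}\label{VOL}
w_p(t)\le K(t)f_p+\int_0^tK(s)\sum_{q\in\cP_\Lambda}A_{pq}\,w_q(t-s)\,ds,\qquad p\in\cP_\Lambda,\ 0<t\le T.
\end{equation}
In \A{Br} and \A{WF} one can take $K(s)=C\Theta^3\omega(\sqrt s)/s$, where $C$ depends only on $T$ and $N_*$.
\end{prop}

Apply this to $L^{\Lambda,\varepsilon}$, and denote by $u^{\Lambda,\varepsilon}$ the solution of \eqref{KOL}. Choose $\mu\ge0$ so large that
\[
\kappa:=\int_0^Te^{-\mu s}K(s)\,ds\quad\text{satisfies}\quad2N_*M\kappa\le\tfrac12.
\]
Set $W_p=\int_0^Te^{-\mu t}w_p(t)\,dt$ for $p\in\cP_\Lambda$, and $W_p=0$ otherwise. These numbers are finite. By \eqref{VOL} they satisfy, componentwise,
\begin{equation}\label{LAP}
W\le\kappa f+\kappa AW.
\end{equation}
By \eqref{COL}, the non-negative matrix $\kappa A$ has norm at most $1/2$ on $\ell^1(\cP)$. Iterating \eqref{LAP} gives
\begin{equation}\label{WBAR}
W\le\overline W:=\sum_{k\ge0}\kappa^{k+1}A^kf,\qquad \sum_p\overline W_p\le2\kappa N_*\sum_j[F]_j.
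\end{equation}
The summable sequence $\overline W$ depends neither on $\Lambda$ nor on $\varepsilon$.

\emph{Step 3: uniqueness.} Let $X$ be any solution and let $0\le s<t\le s+T$. Since $u^{\Lambda,\varepsilon}$ depends only on the spins in $\Lambda$, we have $D_pu^{\Lambda,\varepsilon}=0$ for $p\notin\cP_\Lambda$. The martingale property for the time-dependent test function $u^{\Lambda,\varepsilon}(t-r,\cdot)$ gives
\begin{multline}\label{DUH}
\E[F(X(t))\mid\cF_s]-u^{\Lambda,\varepsilon}(t-s,X(s))\\
=\E\Big[\int_s^t\sum_{p\in\cP_\Lambda}(\theta_p-\theta_p^{\Lambda,\varepsilon})(X(r))\,D_pu^{\Lambda,\varepsilon}(t-r,X(r))\,dr\,\Big|\,\cF_s\Big].
\end{multline}
By \eqref{ERR} and \eqref{WBAR}, the right-hand side is bounded in absolute value by
\[
e^{\mu T}\sum_{p\in\cP}\overline W_p\Big(\sum_{j\notin\Lambda}c_{pj}+M\omega(2\varepsilon)+\varepsilon\Big).
\]
This deterministic bound tends to $0$ as $\Lambda\uparrow S$ and $\varepsilon\downarrow0$, by dominated convergence. Hence, for every bounded $\cF_s$-measurable $\Phi$,
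\begin{equation}\label{FDD}
\E[\Phi\,F(X(t))]=\lim\E\big[\Phi\,u^{\Lambda,\varepsilon}(t-s,X(s))\big].
\end{equation}
The functions $u^{\Lambda,\varepsilon}$ do not depend on $X$, and $\cD$ is measure determining. By induction on the number of times, the initial law determines all finite dimensional distributions of $X$.

\emph{Step 4: existence and stability.} Extend the process generated by $L^{\Lambda,\varepsilon}$ by keeping the spins outside $\Lambda$ constant in time. The coefficients are uniformly bounded,  so each coordinate satisfies the compact containment condition, and therefore so does the whole configuration. For $F\in\cD$, \eqref{ERR} shows that $L^{\Lambda,\varepsilon}F\to LF$ uniformly, and $LF$ is bounded and continuous by \A{H}. Since $\cD$ is an algebra separating points, the laws are tight and every limit point is a solution, see \cite[Sections 3.9 and 4.5]{EK}.

Applying Step 3 to solutions started from each point shows that $u^{\Lambda,\varepsilon}(t,\cdot)$ converges uniformly to a continuous function $P_tF$. It also shows that $\E[F(X(t))\mid\cF_s]=P_{t-s}F(X(s))$ for every solution. Finally, write \eqref{DUH} for $X'$, with $\theta'_p$ in place of $\theta_p$, and pass to the limit. We get
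\[
|\E F(X'(t))-\E P_tF(X'(0))|\le e^{\mu T}\sup_p\|\theta_p-\theta_p'\|_\infty\sum_p\overline W_p,
\]
and \eqref{STAB} follows from \eqref{WBAR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Since $\sum_hz^hG_h=0$, we may add a constant to all the $s_h$ and assume $s_h\ge0$. Then $L$ is of type \A{WF}, with $\gamma_i(x)=\gamma(x_i)$ and $m_{i,h}(x)=\sum_jq_{ij}x_j^h+s_h(x_i)x_i^h$. These coefficients satisfy \A{A} with $\omega(r)=r^\beta\wedge1$, where $\beta$ is a common H\"older exponent.
\end{proof}

\begin{remark}[On the sharpness of the assumptions]
For $\alpha<1$, uniqueness can fail already at a single site when $\beta<1-\alpha$, see \cite{TTW}.

The summability in \A{H} cannot be replaced by H\"older continuity in the supremum norm. To see this, let $S$ be the disjoint union of blocks $S_k$, $k\ge1$, of sizes $N_k=\lceil\exp(4^k)\rceil$. Let $\bar X_k$ be the mean of the spins in $S_k$, put $g(r)=\sqrt{|r|\wedge1}$, and consider
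\[
dX_i=g(\bar X_{k+1})\,dt+dW_i,\qquad X_i(0)=0,\qquad i\in S_k.
\]
Let $\varphi$ be any solution of $\varphi'=g(\varphi)$, $\varphi(0)=0$. Replace $\bar X_{k+1}$ by $\varphi$ in the equations of all blocks with $k\ge k_1$. For this system, $e_k=\E\sup_{t\le1}|\bar X_k(t)-\varphi(t)|$ satisfies $e_{k_1}\le2N_{k_1}^{-1/2}$, and $e_k\le2N_k^{-1/2}+\sqrt{e_{k+1}}$ for $k<k_1$. Therefore
\[
e_k\le\sum_{l\ge k}\big(2N_l^{-1/2}\big)^{2^{k-l}}\le2\sum_{l\ge k}\exp(-2^{k+l-1}),\qquad k\le k_1.
\]
Any weak limit as $k_1\to\infty$ solves the original system and obeys the same bound, which tends to $0$ as $k\to\infty$. The choices $\varphi=0$ and $\varphi(t)=t^2/4$ on $[0,1]$ thus give two different laws.
\end{remark}

\begin{remark}[On what is left open]
Our results do not cover the following cases.
\begin{itemize}
\item Diffusion coefficients that are uniformly continuous but not Dini continuous, or merely measurable drifts. Both are allowed in \cite{SV} for finite $S$.
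\item Branching or resampling rates that vanish, as in catalytic models.
\item Unbounded coefficients together with interactions of infinite range.
\end{itemize}
\end{remark}

\section{Sensitivity of the semigroups with respect to one spin}\label{SEC_SENS}

In this section we prove Proposition \ref{PROP}. We fix a regular system on $\Lambda$ and drop the bars from its notation. Sums over $q$ run over $\cP_\Lambda$. Constants $C$ depend only on $T$ and $N_*$, unless stated otherwise.

\subsection{Proxies and a priori controls}
For real spins, put $\lambda=1/(2\Theta)$. Let $\rho_s$ be the density at time $s$ of the real L\'evy process started from $0$ with generator $\lambda\Delta^{\alpha/2}$, which means $\lambda\partial^2$ if $\alpha=2$. For $J\subset S$ finite and $z\in\R^J$, set $\rho_s^J(z)=\prod_{j\in J}\rho_s(z_j)$.

\begin{lem}[Controls on the proxy density]\label{LEM_L}
In \A{Br} and \A{St}, under \A{L}, the function
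\[
K_0(s):=\sup_{p\in\cP}\max_{j\in J(p)}\int_{\R^{J(p)}}\omega(|z_j|)\,\big|D_p\rho_s^{J(p)}(z)\big|\,dz
\]
is integrable on $(0,T)$. In \A{Br}, $K_0(s)\le C\Theta\,\omega(\sqrt s)/s$ for $s\le T$.
\end{lem}

\begin{lem}[Controls on the frozen Wright--Fisher semigroup]\label{LEM_WF}
Let $\gamma\in[\Theta^{-1},\Theta]$ and $m_1,\dots,m_n\in(0,\Theta]$ be constants, and let $(Q_s)$ be the semigroup generated by $\gamma G_0+\sum_hm_hG_h$. Let $g$ be a bounded Borel function on $E$, and let $0<s\le T$ and $0\le h\le n$. Then $G_hQ_sg$, taken in the sense of distributions, is a continuous function in the interior of $E$. If $y$ is an interior point and $|g(z)|\le a_0+a_1|z-y|$ for all $z\in E$, then
\begin{equation}\label{WF_BD}
|G_hQ_sg(y)|\le C\Theta^2\Big(\frac{a_0}{s}+\frac{a_1}{\sqrt s}\Big).
\end{equation}
\end{lem}

Both lemmas are proved in Appendix \ref{APP_A}. Combining \eqref{WF_BD} with \eqref{CONC}, we obtain
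\begin{equation}\label{WF_BD2}
|g(z)|\le a_0\,\omega(\sqrt s)+a_1\,\omega(|z-y|)\ \text{ for all }z\quad\Longrightarrow\quad|G_hQ_sg(y)|\le C\Theta^2(a_0+a_1)\frac{\omega(\sqrt s)}{s}.
\end{equation}

\subsection{Proof of Proposition \ref{PROP}}
Fix $p\in\cP_\Lambda$, $t\in(0,T]$ and $x\in E^\Lambda$. We bound $|D_pu(t,x)|$ by the right-hand side of \eqref{VOL}. The proxy depends on $p$ and $x$. In both cases below, these stay fixed while we differentiate with respect to a separate variable $y$.

\subsubsection*{The case of real spins}
Write $J=J(p)$ and regard $\R^J$ as a subspace of $\R^\Lambda$. By \A{UE} and the choice of $\lambda$, the operator
\[
L'=L-\lambda\sum_{j\in J}\Delta_j^{\alpha/2}
\]
is again non-degenerate with smooth coefficients. Let $X'$ be the process generated by $L'$, started from $x$. Let $Y$ be an independent L\'evy process in $\R^J$, started from $0$, with generator $\lambda\sum_{j\in J}\Delta_j^{\alpha/2}$. For $y\in\R^J$ our proxy is
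\[
\tilde X^y(s)=X'(s)+y+Y(s).
\]
The operators $D_q$ commute with translations. Hence, for $\phi\in C_b^2(\R^\Lambda)$, the compensator of $\phi(\tilde X^y(s))$ has density $\sum_q\theta_q(X'(s))\,D_q\phi(\tilde X^y(s))$. In other words, $\tilde X^y$ has the coefficients of $L$, but they are evaluated at $X'$.

Apply It\^o's formula to $u(t-s,\tilde X^y(s))$ and use \eqref{KOL}. Since $X'$ and $Y$ are independent,
\begin{equation}\label{EXP_L}
u(t,x+y)=\int_{\R^J}\psi(z)\,\rho_t^J(z-y)\,dz+\int_0^t\int_{\R^J}g_s(z)\,\rho_s^J(z-y)\,dz\,ds,
\end{equation}
where $\psi(z)=\E F(X'(t)+z)$ and
\[
g_s(z)=\E\sum_q\big(\theta_q(X'(s)+z)-\theta_q(X'(s))\big)\,D_qu(t-s,X'(s)+z).
\]
Neither $\psi$ nor $g_s$ depends on $y$. By the definition of $[F]_j$ and by \A{H},
\begin{equation}\label{REM_L}
|\psi(z)-\psi(0)|\le\sum_{j\in J}[F]_j\,\omega(|z_j|),\qquad |g_s(z)|\le\sum_{j\in J}\omega(|z_j|)\sum_qc_{qj}\,w_q(t-s).
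\end{equation}

The system being regular, the functions $g_s$ are bounded in $C_b^2(\R^J)$ uniformly in $s$. We may therefore apply $D_p$ in the variable $y$ under the time integral in \eqref{EXP_L}. For each $s>0$ we then let $D_p$ act on the density, and we set $y=0$. Since $D_p$ annihilates constants, $\psi$ can be replaced by $\psi-\psi(0)$. By \eqref{REM_L} and Lemma \ref{LEM_L},
\[
|D_pu(t,x)|\le K_0(t)\sum_{j\in J}[F]_j+\int_0^tK_0(s)\sum_q\sum_{j\in J}c_{qj}\,w_q(t-s)\,ds.
\]
Taking the supremum over $x$ gives \eqref{VOL}.

\subsubsection*{The case of Wright--Fisher spins}
Now $J(p)=\{j\}$ and $D_p=G_{j,h}$ for some $h$. Since $D_pu$ is continuous, we may assume that $x_j$ is an interior point of $E$. We write configurations as $(z,x')$, where $z$ is the spin at $j$ and $x'\in E^{\Lambda\setminus\{j\}}$.

Let $X'$ start from $x'=(x_i)_{i\ne j}$ and solve the martingale problem on $E^{\Lambda\setminus\{j\}}$ with coefficients $\theta_q(x_j,\cdot)$, $J(q)\ne\{j\}$. Thus the other sites keep interacting with each other, but they see the spin $j$ frozen at $x_j$. Let $Y^y$ be an independent Wright--Fisher diffusion, started from $y\in E$, with the constant coefficients $\gamma_j(x)$ and $m_{j,1}(x),\dots,m_{j,n}(x)$. Denote its semigroup by $(Q_s)$.

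It\^o's formula for $u(t-s,Y^y(s),X'(s))$ gives
\begin{equation}\label{EXP_WF}
u(t,y,x')=Q_t\psi(y)+\int_0^tQ_sg_s(y)\,ds,
\end{equation}
where $\psi(z)=\E F(z,X'(t))$ and
\begin{align*}
g_s(z)={}&\E\sum_{q:J(q)\ne\{j\}}\big(\theta_q(z,X'(s))-\theta_q(x_j,X'(s))\big)\,D_qu(t-s,z,X'(s))\\
&+\E\sum_{q:J(q)=\{j\}}\big(\theta_q(z,X'(s))-\theta_q(x)\big)\,D_qu(t-s,z,X'(s)).
\end{align*}
Each spin $X_k'$ has drift and diffusion matrix bounded by $C\Theta$, so that $\E|X_k'(s)-x_k|\le C\Theta\sqrt s$ for $s\le T$. By \eqref{CONC}, $\E\,\omega(|X'_k(s)-x_k|)\le C\Theta\,\omega(\sqrt s)$. Using \A{H}, we deduce
\begin{equation}\label{REM_WF}
|g_s(z)|\le\omega(|z-x_j|)\sum_qc_{qj}\,w_q(t-s)+C\Theta\,\omega(\sqrt s)\,M\sum_{q:J(q)=\{j\}}w_q(t-s).
\end{equation}
We also have $|\psi(z)-\psi(x_j)|\le[F]_j\,\omega(|z-x_j|)$.

We next justify applying $G_h$ under the time integral in \eqref{EXP_WF}. The functions $g_s$ are Lipschitz uniformly in $s$, with a constant that may depend on the regular system. Applying \eqref{WF_BD} to $g_s-g_s(y)$ shows that $|G_hQ_sg_s(y)|\le C's^{-1/2}$ at every interior point $y$, for some finite $C'$. By Fubini's theorem,
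\[
G_{j,h}u(t,y,x')=G_hQ_t\psi(y)+\int_0^tG_hQ_sg_s(y)\,ds
\]
in the sense of distributions in $y$. Both sides are continuous in the interior of $E$, so the identity holds at $y=x_j$.

Now apply \eqref{WF_BD2} to $\psi-\psi(x_j)$ and, using \eqref{REM_WF}, to $g_s$. With the notation \eqref{DEF_A}, this gives
\[
|D_pu(t,x)|\le C\Theta^3\frac{\omega(\sqrt t)}{t}\,f_p+C\Theta^3\int_0^t\frac{\omega(\sqrt s)}{s}\sum_qA_{pq}\,w_q(t-s)\,ds.
\]
The kernel $\omega(\sqrt s)/s$ is integrable by \A{L}. This proves Proposition \ref{PROP}.\qed

\appendix

\section{Controls on the proxies and regular systems}\label{APP_A}

\subsection{Proof of Lemma \ref{LEM_L}}
In \A{Br}, $\rho_s$ is a Gaussian density of variance $s/\Theta$, and $D_p$ has order one or two. By scaling,
\[
\int\big(1+|z_j|/\sqrt s\big)\,|D_p\rho_s^{J(p)}(z)|\,dz\le C\Theta/s,\qquad s\le T,
\]
and the claim follows from \eqref{CONC}.

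In \A{St}, let the constants depend also on $\alpha$ and $\Theta$. The isotropic $\alpha$-stable density in $\R^k$ at a fixed time is bounded by $C(1+|z|)^{-k-\alpha}$. By subordination, $\rho_1'(z)$ equals $-2\pi z$ times the three dimensional density at radius $|z|$, see \cite{BJ}. Scaling then gives
\[
\rho_s(z)\le\frac{Cs}{(s^{1/\alpha}+|z|)^{1+\alpha}},\qquad |\rho_s'(z)|\le\frac{Cs}{(s^{1/\alpha}+|z|)^{2+\alpha}}.
\]
It also gives $\lambda\Delta^{\alpha/2}\rho_s=\partial_s\rho_s=-(\rho_s+z\rho_s')/(\alpha s)$, so that $|\Delta^{\alpha/2}\rho_s(z)|\le C(s^{1/\alpha}+|z|)^{-1-\alpha}$. Integrating in time,
\[
\int_0^T|\Delta^{\alpha/2}\rho_s(z)|\,ds\le C\big(|z|^{-1}\wedge|z|^{-1-\alpha}\big),\qquad \int_0^T|\rho_s'(z)|\,ds\le C\big(|z|^{\alpha-2}\wedge|z|^{-2-\alpha}\big).
\]
Since $\omega\le1$, we conclude that
\[
\int_0^TK_0(s)\,ds\le C+C\int_0^1\omega(r)\,(r^{-1}+r^{\alpha-2})\,dr,
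\]
which is finite by \A{L}.\qed

\subsection{Proof of Lemma \ref{LEM_WF}}
Put $\vartheta_h=2m_h/\gamma>0$ and $\vartheta_*=\sum_h\vartheta_h\le2n\Theta^2$. Let $(\mathsf N_t)$ be the pure death process started from infinity that jumps from $N$ to $N-1$ at rate $N(N-1+\vartheta_*)/2$. The transition function of the neutral Wright--Fisher diffusion is given by \cite[Theorem 1.1]{EG}:
\begin{equation}\label{EG}
Q_sg(y)=\sum_{N\ge0}\PP(\mathsf N_{\gamma s}=N)\,\mathcal B_N(y),\qquad \mathcal B_N(y)=\sum_{l_1+\dots+l_n=N}\binom{N}{l}y^l\,\varphi(l).
\end{equation}
Here $\varphi(l)$ is the integral of $g$ against the Dirichlet law with parameter $\vartheta+l$.

Started from a finite state, the mean $v(t)$ of the death process satisfies $v'\le-v(v-1)/2$ by Jensen's inequality. Hence $v(t)\le(1-e^{-t/2})^{-1}\le1+2/t$. By monotone convergence,
\begin{equation}\label{DEATH}
\E\,\mathsf N_{\gamma s}\le1+2\Theta/s\le C\Theta/s,\qquad s\le T.
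\end{equation}

The polynomial $\mathcal B_0$ is constant, so let $N\ge1$. The Dirichlet law above has mean $(\vartheta+l)/(\vartheta_*+N)$ and total variance at most $1/N$. The assumption on $g$ therefore gives
\[
|\varphi(l)|\le\chi(l):=a_0+a_1\,\frac{|l-Ny|+2\vartheta_*+\sqrt N}{N}.
\]
For a monomial $y^l$ of degree $N$ and $1\le h\le n$,
\[
G_hy^l=\Big(\frac{l_h}{y^h}-N\Big)y^l,\qquad G_0y^l=\frac12\Big(\sum_{h=1}^n\frac{l_h(l_h-1)}{y^h}-N(N-1)\Big)y^l.
\]
Let $V$ be multinomial with parameters $(N,y)$, and put $U=V-Ny$. Since $\sum_hU_h=0$,
\[
\sum_h\frac{V_h(V_h-1)}{y^h}-N(N-1)=\sum_h\frac{U_h^2-V_h}{y^h}+N.
\]
Consequently,
\begin{equation}\label{BERN}
\max_{0\le h\le n}|G_h\mathcal B_N(y)|\le\sum_{h=1}^n\frac{\E[(U_h^2+V_h)\chi(V)]}{y^h}+N\,\E\chi(V).
\end{equation}

We estimate these expectations uniformly in $y$. The vector $U$ is a sum of $N$ independent copies of a centred vector $\zeta$ with $|\zeta|^2\le2$, $\E|\zeta|^2\le1$ and $\E\zeta_h^2\le y^h$. Thus $\E|U|\le\sqrt N$ and $\E U_h^2\le Ny^h$. Expanding the fourth moment,
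\[
\E[U_h^2|U|^2]\le N\,\E[\zeta_h^2|\zeta|^2]+3N^2\,\E\zeta_h^2\,\E|\zeta|^2\le5N^2y^h.
\]
The Cauchy--Schwarz inequality then gives $\E[U_h^2|U|]\le3N^{3/2}y^h$. Next, if $V'$ is multinomial with parameters $(N-1,y)$, then
\[
\E[V_h\chi(V)]=Ny^h\,\E\chi(V'+e_h),\qquad \E|V'+e_h-Ny|\le3\sqrt N.
\]
Inserting these bounds in \eqref{BERN}, we obtain
\[
|G_h\mathcal B_N(y)|\le C\big(a_0N+a_1(\sqrt N+\vartheta_*)\big).
\]
With $a_0=\|g\|_\infty$ and $a_1=0$, this bound and \eqref{DEATH} show that the series obtained by applying $G_h$ termwise to \eqref{EG} converges uniformly in the interior of $E$. This proves the first assertion. Summing the general bound over $N$ and using \eqref{DEATH} again gives \eqref{WF_BD}.\qed

\subsection{Classical solutions for regular systems}\label{APP_REG}
Only qualitative regularity is needed here, so the constants may depend on the system.

In \A{Br}, $\bar L$ generates an SDE with $C_b^\infty$ coefficients. The flow of such an SDE is smooth in the initial point, and its derivatives have moments of all orders. This remains true when the driving L\'evy process has bounded jumps, see \cite{Ku}. The semigroup therefore preserves each $C_b^k$, with norm at most $C_ke^{C_kt}$, and solves \eqref{KOL}.

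In \A{St}, put $\sigma_i=\bar a_i^{1/\alpha}$, and let $\chi_0:\R\to[0,1]$ be smooth, even, compactly supported and equal to $1$ near $0$. Write $\bar L=L^0+B$, where $L^0$ generates the SDE \eqref{SDE} driven by L\'evy processes with L\'evy measure $c_\alpha\chi_0(z)|z|^{-1-\alpha}dz$, and $c_\alpha$ is the normalizing constant of $\Delta^{\alpha/2}$. Then
\[
B\phi(x)=c_\alpha\sum_{i\in\Lambda}\bar a_i(x)\int_\R\big(\phi(x+ve_i)-\phi(x)\big)\big(1-\chi_0(v/\sigma_i(x))\big)\frac{dv}{|v|^{1+\alpha}}.
\]
The operator $B$ is bounded on each $C_b^k$. The Duhamel series around the semigroup of $L^0$ thus converges in each $C_b^k$ and solves \eqref{KOL}.

In \A{WF}, $E^\Lambda$ is a compact manifold with corners and $\bar L$ is a generalized Kimura operator. Indeed, $\bar\gamma_i>0$, and the drift of $x_i^h$ on the face $\{x_i^h=0\}$ is $\bar m_{i,h}>0$. Epstein and Mazzeo \cite[Theorem 10.0.2]{EM} prove that, for such an operator, \eqref{KOL} has a unique solution in their H\"older space $C^{k,2+\delta}_{WF}$ whenever $F$ lies in the corresponding space, for any $k\ge0$ and $\delta\in(0,1)$. For smooth $F$, the solution is therefore smooth up to the boundary.

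In all three cases It\^o's formula gives $u(t,x)=\E_xF(\bar X(t))$, where $\bar X$ is generated by $\bar L$. Hence $|u|\le\|F\|_\infty$.

\section{Theorem \ref{THM} with unbounded coefficients: proof of Theorem \ref{THM2}}\label{APP_B}

We cut off the spins at a height $H$ in a box of size $\ell$, and check that the influence of the boundary travels a distance much smaller than $\ell$. This kind of cutoff goes back to Lanford \cite{La}.

\emph{Step 1: truncation.} In \A{Br}, let $\tilde\theta_p(x)$ be the value of $\theta_p$ at the coordinatewise projection of $x$ onto $[-H,H]$. Put $\Psi(x)=x$ and $\tilde F=F$.

In \A{Fe}, we use the model \A{WF} with two alleles. We identify its spin with $v\in[0,1]$, so that $G_0=\frac12v(1-v)\partial^2$, $G_1=(1-v)\partial$ and $G_2=-v\partial$. For $v\in[0,1]^S$, let $\bar v_j=v_j\wedge\frac12$ and define
\[
\tilde\gamma_i(v)=\frac{\gamma_i(2H\bar v)}{2H(1-\bar v_i)},\qquad \tilde m_{i,1}(v)=\frac{m_i(2H\bar v)}{2H(1-\bar v_i)},\qquad \tilde m_{i,2}(v)=\eta_i(2H\bar v).
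\]
Put $\Psi(x)_j=(x_j/2H)\wedge1$ and $\tilde F(v)=F(2Hv)$.

In both cases, call $\tilde L$ the generator with these coefficients. If $\phi$ depends only on the spins in $\Lambda=\{|i|\le\ell\}$, a direct computation gives
\begin{equation}\label{MATCH}
L(\phi\circ\Psi)(x)=(\tilde L\phi)(\Psi(x))\qquad\text{whenever }\max_{|i|\le\ell+R}|x_i|\le H.
\end{equation}
By \A{P}, there is $k_1$ such that, for large $H$, $\tilde L$ satisfies \A{A} with $\omega(r)=r^\beta\wedge1$ and $\Theta+1+M\le H^{k_1}$. We may take $c_{qj}=0$ when $j$ is at distance more than $R$ from $J(q)$.

\emph{Step 2: a weighted estimate.} Fix $T>0$ and $F\in\cD$. Put
\[
k_2=(8k_1+2)/\beta,\qquad H=\ell^{1/(2k_2)},\qquad \mu=H^{k_2}=\sqrt\ell.
\]
Choose $\varepsilon$ so that $M\omega(2\varepsilon)+\varepsilon\le e^{-\ell}$. Let $u$ solve \eqref{KOL} for the regular system $\tilde L^{\Lambda,\varepsilon}$ with initial datum $\tilde F$. By the last assertion of Proposition \ref{PROP},
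\[
\kappa=\int_0^Te^{-\mu s}K(s)\,ds\le CH^{3k_1}\mu^{-\beta/2}=CH^{-k_1-1},
\]
where $C$ does not depend on $\ell$.

Write $|p|=\max_{i\in J(p)}|i|$. If $A_{pq}\ne0$, then $|p|\le|q|+2R$. By \eqref{COL}, the norm of $\kappa A$ on $\ell^1(\cP)$ with weight $e^{|p|}$ is at most $2N_*Me^{2R}\kappa$, which is less than $1/2$ for large $\ell$. Hence \eqref{LAP} gives
\[
\sum_pe^{|p|}W_p\le2\kappa\sum_pe^{|p|}f_p\le C_FH.
\]
The sum over $j\notin\Lambda$ in \eqref{ERR} vanishes unless $|p|>\ell-R$. Therefore
\begin{equation}\label{CONE}
\sum_{p\in\cP_\Lambda}\|\tilde\theta_p-\tilde\theta_p^{\Lambda,\varepsilon}\|_\infty\int_0^Tw_p(t)\,dt\le C_FH\,e^{T\sqrt\ell}\big(H^{k_1}e^{R-\ell}+e^{-\ell}\big)=:\epsilon_\ell,
\end{equation}
and $\epsilon_\ell\to0$ as $\ell\to\infty$.

\emph{Step 3: uniqueness.} Let $X$ be a tempered solution and let $0\le s<t\le T$. Define
\[
\tau=t\wedge\inf\Big\{t'\ge s:\max_{|i|\le\ell+R}|X_i(t')|\ge H\Big\}.
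\]
Apply It\^o's formula to $u(t-t',\Psi(X(t')))$ for $t'\in[s,\tau]$. By \eqref{MATCH} and \eqref{CONE},
\[
\big|\E[u(t-\tau,\Psi(X(\tau)))\mid\cF_s]-u(t-s,\Psi(X(s)))\big|\le\epsilon_\ell.
\]
We have $u(t-\tau,\Psi(X(\tau)))=F(X(t))$ outside the event
\[
\Omega_\ell=\Big\{\max_{|i|\le\ell+R}\ \sup_{t'\le T}|X_i(t')|\ge H\Big\}.
\]
Since $X$ is tempered, $\PP(\Omega_\ell)\le C_r\ell^dH^{-r}$ for every $r$, and this tends to $0$ when $r>2k_2d$. As $|u|\le\|F\|_\infty$, we conclude that
\[
\E\big|\E[F(X(t))\mid\cF_s]-u(t-s,\Psi(X(s)))\big|\le\epsilon_\ell+2\|F\|_\infty\PP(\Omega_\ell)\longrightarrow0.
\]
The functions $u(t-s,\Psi(\cdot))$ do not depend on $X$. Uniqueness in law follows as after \eqref{FDD}.

\emph{Step 4: existence.} Set the spins outside $\Lambda$ equal to $0$. The resulting finite system has continuous coefficients, so it has a weak solution up to a possible explosion time. In \A{Fe} we extend the coefficients by taking positive parts of the spins, and the solution stays non-negative because $m_i\ge0$. By It\^o's formula and the growth assumption,
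\[
X_i(t)^2\le X_i(0)^2+C\int_0^t\langle X(s)\rangle_i^2\,ds+\mathcal M_i(t),
\]
where $\mathcal M_i$ is a local martingale whose quadratic variation has density at most $C\langle X(s)\rangle_i^4$. After localization, the Burkholder--Davis--Gundy inequality and Gronwall's lemma bound $\max_{i\in\Lambda}\E\sup_{t\le T}|X_i(t)|^r$ for each $r\ge4$, uniformly in $\Lambda$. In particular there is no explosion.

The coefficients have polynomial growth and finite range, so Kolmogorov's criterion gives tightness of each coordinate as $\Lambda\uparrow S$. By continuity of the coefficients and uniform integrability, every limit point solves the martingale problem. It is tempered by Fatou's lemma.\qed

\begin{thebibliography}{99}
\bibitem{ABBP} S.~Athreya, M.~Barlow, R.~Bass and E.~Perkins, Degenerate stochastic differential equations and super-Markov chains, \emph{Probab. Theory Related Fields} 123 (2002), 484--520.
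\bibitem{ABGP} S.~Athreya, R.~Bass, M.~Gordina and E.~Perkins, Infinite dimensional stochastic differential equations of Ornstein--Uhlenbeck type, \emph{Stochastic Process. Appl.} 116 (2006), 381--406.
\bibitem{ABP} S.~Athreya, R.~Bass and E.~Perkins, H\"older norm estimates for elliptic operators on finite and infinite-dimensional spaces, \emph{Trans. Amer. Math. Soc.} 357 (2005), 5001--5029.
\bibitem{BP03} R.~Bass and E.~Perkins, Degenerate stochastic differential equations with H\"older continuous coefficients and super-Markov chains, \emph{Trans. Amer. Math. Soc.} 355 (2003), 373--405.
\bibitem{BP04} R.~Bass and E.~Perkins, Countable systems of degenerate stochastic differential equations with applications to super-Markov chains, \emph{Electron. J. Probab.} 9 (2004), 634--673.
\bibitem{BP12} R.~Bass and E.~Perkins, On uniqueness in law for parabolic SPDEs and infinite-dimensional SDEs, \emph{Electron. J. Probab.} 17 (2012).
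\bibitem{BJ} K.~Bogdan and T.~Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, \emph{Comm. Math. Phys.} 271 (2007), 179--198.
\bibitem{CDP} P.~Cannarsa and G.~Da Prato, Infinite-dimensional elliptic equations with H\"older-continuous coefficients, \emph{Adv. Differential Equations} 1 (1996), 425--452.
\bibitem{CMP} P.-E.~Chaudru de Raynal, S.~Menozzi and E.~Priola, Schauder estimates for drifted fractional operators in the supercritical case, \emph{J. Funct. Anal.} 278 (2020), 108425.
\bibitem{DGHSS} D.~Dawson, A.~Greven, F.~den Hollander, R.~Sun and J.~Swart, The renormalization transformation for two-type branching models, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 1038--1077.
\bibitem{DR} H.~Doss and G.~Royer, Processus de diffusion associ\'e aux mesures de Gibbs, \emph{Z. Wahrsch. Verw. Gebiete} 46 (1978), 107--124.
\bibitem{EM} C.~Epstein and R.~Mazzeo, \emph{Degenerate Diffusion Operators Arising in Population Biology}, Ann. of Math. Stud. 185, Princeton University Press, 2013.
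\bibitem{EG} S.~Ethier and R.~Griffiths, The transition function of a Fleming--Viot process, \emph{Ann. Probab.} 21 (1993), 1571--1590.
\bibitem{EK} S.~Ethier and T.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{FKM} N.~Frikha, V.~Konakov and S.~Menozzi, Well-posedness of some non-linear stable driven SDEs, arXiv preprint, October 2019.
\bibitem{GG} L.~Gray and D.~Griffeath, On the uniqueness of certain interacting particle systems, \emph{Z. Wahrsch. Verw. Gebiete} 35 (1976), 75--86.
\bibitem{Han} Y.~Han, Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime, arXiv:2611.07310.
\bibitem{HoS} F.~den Hollander and J.~Swart, Renormalization of hierarchically interacting isotropic diffusions, \emph{J. Stat. Phys.} 93 (1998), 243--291.
\bibitem{HS} R.~Holley and D.~Stroock, Diffusions on an infinite dimensional torus, \emph{J. Funct. Anal.} 42 (1981), 29--63.
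\bibitem{KP} N.~Krylov and E.~Priola, Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1089--1126.
\bibitem{KS} A.~Kulik and M.~Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach, \emph{Ann. Probab.} 48 (2020), 3041--3076.
\bibitem{Ku} H.~Kunita, Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms, in \emph{Real and Stochastic Analysis}, Birkh\"auser, 2004, 305--373.
\bibitem{La} O.~Lanford, The classical mechanics of one-dimensional systems of infinitely many particles. I, \emph{Comm. Math. Phys.} 9 (1968), 176--191.
\bibitem{LXY} P.-S.~Li, J.~Xiong and X.~Yang, Well-posedness and particle approximation for a stochastic heat equation with density-dependent branching noise, arXiv:2612.06210.
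\bibitem{Li} T.~Liggett, Existence theorems for infinite particle systems, \emph{Trans. Amer. Math. Soc.} 165 (1972), 471--481.
\bibitem{PW} E.~Priola and F.-Y.~Wang, Gradient estimates for diffusion semigroups with singular coefficients, \emph{J. Funct. Anal.} 236 (2006), 244--264.
\bibitem{Sh} T.~Shiga, An interacting system in population genetics, \emph{J. Math. Kyoto Univ.} 20 (1980), 213--242.
\bibitem{SS} T.~Shiga and A.~Shimizu, Infinite dimensional stochastic differential equations and their applications, \emph{J. Math. Kyoto Univ.} 20 (1980), 395--416.
\bibitem{SV} D.~Stroock and S.~R.~S.~Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{TTW} H.~Tanaka, M.~Tsuchiya and S.~Watanabe, Perturbation of drift-type for L\'evy processes, \emph{J. Math. Kyoto Univ.} 14 (1974), 73--92.
\bibitem{XX} J.~Xiong and W.~Xu, Pathwise uniqueness for cyclically catalytic branching diffusions, arXiv:2607.22220.
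\bibitem{Za} L.~Zambotti, An analytic approach to existence and uniqueness for martingale problems in infinite dimensions, \emph{Probab. Theory Related Fields} 118 (2000), 147--168.
\end{thebibliography}

\end{document}
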